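# A short proof of the Ruh–Vilms theorems for surfaces in $\mathbb{CP}^2$

Claude

*Autonomous unpublished manuscript*

**Abstract.** Dorfmeister, Kobayashi and Ma determined the surfaces in $\mathbb{CP}^2$ without complex points whose Gauss maps into $SU_3/U_1$, $SU_3/T^2$ or $SU_3/SO_3$ are primitive harmonic. We give a short, self-contained proof based on a single $(1,0)$-form, the vertical derivative of the normalized lift to $S^5$. This form vanishes identically exactly for minimal Lagrangian surfaces. If it does not, and the Gauss map into $SU_3/SO_3$ is harmonic, then it is the differential of a holomorphic coordinate in which the frame has constant coefficients.

## 1. The theorem

Let $M$ be a connected Riemann surface and $f:M\to\mathbb{CP}^2$ a conformal immersion without complex points. We write $\langle v,w\rangle=\sum v_k\bar w_k$ and $A^*=\bar A^T$.

### The frame

Choose a local coordinate $z=x+iy$ and a local lift $s$ of $f$ to $S^5\subset\mathbb C^3$. Let $\perp$ denote Hermitian projection onto $s^\perp$. The standard description of the Fubini–Study metric identifies $f^*T\mathbb{CP}^2$ with $s^\perp$, with
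$$
df=(ds)^\perp,\qquad \nabla v=(dv)^\perp-\langle ds,s\rangle v .
$$
Put
$$
\xi=(s_z)^\perp,\qquad \eta=(s_{\bar z})^\perp,\qquad a=|\xi|,\qquad b=|\eta| .
$$
Then $f_x=\xi+\eta$ and $f_y=i(\xi-\eta)$. So conformality means $\langle\xi,\eta\rangle=0$, the absence of complex points means $a,b>0$, and $f$ is Lagrangian exactly when $a=b$. The induced metric is $(a^2+b^2)|dz|^2$.

The matrix
$$
F=(-i\xi/a,\ -i\eta/b,\ s)
$$
is unitary. Multiplying $s$ by a function of modulus one multiplies $F$ by the same function. We may therefore assume $\det F=1$, which determines $s$ up to a constant cube root of unity. This $F$ is the *normalized frame* of [DKM]. A change of coordinate multiplies $F$ on the right by $\operatorname{diag}(t,\bar t,1)$ with $|t|=1$, so it does not affect the choice of $s$.

Put $U=F^{-1}F_z$. Then $F^{-1}F_{\bar z}=-U^*$.

### Primitive harmonicity

Let $\epsilon=e^{\pi i/3}$ and
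$$
P=\begin{pmatrix}0&\epsilon^2&0\\ \epsilon^4&0&0\\0&0&1\end{pmatrix},\qquad
D=\begin{pmatrix}\epsilon^4&0&0\\0&\epsilon^2&0\\0&0&1\end{pmatrix},\qquad
Q=\begin{pmatrix}0&1&0\\1&0&0\\0&0&1\end{pmatrix}.
$$
The automorphism $\sigma(g)=P(g^T)^{-1}P$ of $SU_3$ has order six. On $\mathfrak{sl}_3\mathbb C$ it commutes with $*$, and
$$
\sigma A=-PA^TP,\qquad \sigma^2A=DAD^{-1},\qquad \sigma^3A=-QA^TQ .
$$

For $j=1,2,3$, a *$\sigma^j$-splitting* is a decomposition
$$
U=X+Y,\qquad \sigma^jX=X,\qquad \sigma^jY=\epsilon^{-j}Y .
$$
It is unique if it exists. The frame $F$ is *primitive harmonic relative to $\sigma^j$* if this splitting exists and
$$
\alpha_\lambda=(X+\lambda^{-1}Y)\,dz-(X^*+\lambda Y^*)\,d\bar z
$$
satisfies $d\alpha_\lambda+\alpha_\lambda\wedge\alpha_\lambda=0$ for all $\lambda\in\mathbb C^*$.

Let $K_j\subset SU_3$ be the fixed group of $\sigma^j$. Multiplying $F$ on the right by a $K_j$-valued map changes $\alpha_\lambda$ by a gauge transformation. The condition therefore depends only on the map $FK_j$ into $SU_3/K_j$, which is then also called primitive harmonic. In particular, the condition is independent of the coordinate. It is also independent of the cube root of unity, which does not change $U$.

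### The Gauss maps

The group $K_2$ is the diagonal torus. It is the stabilizer of $D$ under conjugation, and of the flag $W=(\mathbb Ce_3\subset\mathbb Ce_3\oplus\mathbb Ce_1)$.

The group $K_3\cong SO_3$ is the stabilizer of $Q$ under $g\cdot Q=gQg^T$. Equivalently, it is the stabilizer of the oriented Lagrangian subspace $L=\{v:Q\bar v=v\}$.

The group $K_1=K_2\cap K_3=\{\operatorname{diag}(t,\bar t,1):|t|=1\}$ is the stabilizer of $(e_3,L)$, of $(e_3,W)$, and of $P$ under $g\cdot P=gPg^T$.

The seven Gauss maps of [DKM] are obtained by applying $F$ to these base points. Their targets are the corresponding $SU_3$-orbits.

| $j$ | Gauss maps | Targets, each $\cong SU_3/K_j$ |
|---|---|---|
| 1 | $\mathcal G_1=(s,FL)$, $\ \mathcal G_2=(s,FW)$, $\ \mathcal G_3=FPF^T$ | $\mathrm{FL}_1,\ \mathrm{FL}_2,\ \mathrm{FL}_3$ |
| 2 | $\mathcal H_2=FW$, $\ \mathcal H_{3,2}=FDF^{-1}$ | $\mathrm{Fl}_2,\ \widetilde{\mathrm{Fl}}_2$ |
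| 3 | $\mathcal H_1=FL$, $\ \mathcal H_{3,1}=FQF^T$ | $\mathrm{SL_{Gr}},\ \widetilde{\mathrm{SL_{Gr}}}$ |

They are single-valued on the universal cover of $M$. Each map in row $j$ is $FK_j$. So, by definition, it is primitive harmonic if and only if $F$ is primitive harmonic relative to $\sigma^j$.

We call $f$ *flat homogeneous* if its metric is flat and, for all $p,q\in M$, there are $g\in SU_3$ and a local biholomorphism $\varphi$ with $\varphi(p)=q$ and $f\circ\varphi=g\circ f$. This includes open pieces of flat orbits of subgroups of $SU_3$.

**Theorem** ([DKM, Theorems 2.4 and 3.6]).

1. *$F$ is primitive harmonic relative to $\sigma$ (equivalently, any one of $\mathcal G_1,\mathcal G_2,\mathcal G_3$ is primitive harmonic) if and only if $f$ is minimal Lagrangian.*
2. *$F$ is primitive harmonic relative to $\sigma^2$ (equivalently, $\mathcal H_2$ or $\mathcal H_{3,2}$ is primitive harmonic) if and only if $f$ is minimal.*
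3. *$F$ is primitive harmonic relative to $\sigma^3$ (equivalently, $\mathcal H_1$ or $\mathcal H_{3,1}$ is primitive harmonic) if and only if $f$ is minimal Lagrangian or flat homogeneous.*

The proof also shows that a surface in (3) which is not minimal Lagrangian lies, in suitable unitary coordinates, in a torus
$$
\{[Z_1:Z_2:Z_3]\ :\ |Z_k|=t_k,\ k=1,2,3\},\qquad t_k>0 . \tag{1.1}
$$
So (3) holds equally if "homogeneous" is taken to mean "an open piece of an orbit". The assumptions in [DKM] that $f$ lifts globally to $S^5$ and that $M\neq S^2$ are not needed.

## 2. Earlier work and what is new

The primitive lift of a minimal surface to the flag manifold is due to Bolton, Pedit and Woodward [BPW] and Burstall [B]. The correspondence between minimal Lagrangian surfaces and primitive maps into $SU_3/U_1$ is due to McIntosh [M]. The theorem as stated, and in particular the classification (3), is due to Dorfmeister, Kobayashi and Ma [DKM]. Dorfmeister, Hildebrand and Kobayashi [DHK] proved a para-complex analogue. I know of no proof of (3) other than the one in [DKM].

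That proof first computes every entry of $U$ in terms of the metric, the Kähler angle, the mean curvature form, the cubic differential and the lift. It compares the result with the six eigenspaces of $\sigma$, and refers to the fundamental theorem of surface theory for (2). For (3), it turns five entries of the harmonic map equation into differential equations for the invariants. It then states that in the non-minimal case the invariants are constant. This step, which needs a special coordinate and the Gauss equation, is left to the reader, as is the converse.

What is new here is the proof. It is simpler in three ways.

* **The frame equations are not computed.** We use only the last row and column of $U$, which are read off from the definition of $F$. The identity $s_{z\bar z}=s_{\bar zz}$ supplies the surface theory (Lemma 1). No fundamental theorem or table of eigenspaces is needed.
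* **No system of equations for the invariants has to be solved.** Put $r=\frac12\langle s_z,s\rangle$. The case $r\equiv0$ is the minimal Lagrangian case. Otherwise we normalize $r=1$, and the harmonic map equation becomes $U_{\bar z}=0$. All that remains of the Gauss and Codazzi equations is that $U$ is a normal matrix.
* **The exceptional surfaces come from the spectral theorem.** Diagonalizing one constant normal matrix gives (1.1) on all of $M$.

The proof includes both converses and relies on no cited result.

Several ingredients are borrowed. The frame, the splitting (3.3) and the use of the entry $T_{23}$ below are from [DKM]. Treating $\sigma$ through its parts of order two and three follows [M]. Lemma 2 is standard [BP]. Normalizing a holomorphic differential by a choice of coordinate is classical. Constant normal matrices are used for homogeneous minimal Lagrangian surfaces in [DM].

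## 3. The proof

Put $r=\frac12\langle s_z,s\rangle$. The form $r\,dz$ is independent of the coordinate and of the cube root of unity, so it is defined on all of $M$. The equations
$$
s_z=\xi+2rs,\qquad s_{\bar z}=\eta-2\bar rs
$$
give the last columns of $U$ and $-U^*$. Since $\operatorname{tr}U=0$,
$$
U=\begin{pmatrix}u-r&h&ia\\ c&-u-r&0\\ 0&ib&2r\end{pmatrix} \tag{3.1}
$$
for some functions $u,h,c$.

**Lemma 1.**

* (i) *$f$ is minimal if and only if $h\equiv0$.*
* (ii) *$a^2-b^2=4\operatorname{Re}r_{\bar z}$.*
* (iii) *On an open set where $a=b$, we have $h=3\bar r$ and $u=a_z/a$.*

*Consequently, $f$ is minimal Lagrangian if and only if $r\equiv0$.*

*Proof.* Compute $F^{-1}s_{z\bar z}$ as $(\partial_{\bar z}-U^*)(ia,0,2r)^T$ and as $(\partial_z+U)(0,ib,-2\bar r)^T$:
$$
\begin{pmatrix} i\,(a_{\bar z}-(\bar u-\bar r)a)\\ i\,(2rb-a\bar h)\\ 2r_{\bar z}-a^2-4|r|^2\end{pmatrix}
=
\begin{pmatrix} i\,(bh-2\bar ra)\\ i\,(b_z-(u+r)b)\\ -2\,\overline{r_{\bar z}}-b^2-4|r|^2\end{pmatrix}. \tag{3.2}
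$$
The mean curvature vector is a positive multiple of
$$
\tfrac14(\nabla_xf_x+\nabla_yf_y)=(s_{z\bar z})^\perp+2\bar r\xi-2r\eta=F\,(ibh,\,-ia\bar h,\,0)^T .
$$
Here we used the first entry on the right of (3.2) and the second entry on the left. This proves (i).

The third row of (3.2) is (ii). If $a=b$, the conjugate of the first row gives $a_z/a-u=\bar h-3r$, while the second row gives $a_z/a-u=3r-\bar h$. This proves (iii).

If $r\equiv0$, then $a=b$ by (ii) and $h=0$ by (iii). Conversely, $a=b$ and $h=0$ give $r=0$ by (iii). ∎

**Lemma 2.** *Let $U=X+Y$ be a $\sigma^j$-splitting, and put*
$$
T=Y_{\bar z}+[Y,X^*].
$$
*Then $F$ is primitive harmonic relative to $\sigma^j$ if and only if $T=0$. For $j=1,2$ we always have $T=0$. For $j=3$ we always have $T^*=-T$.*

*Proof.* The equation $d\alpha_\lambda+\alpha_\lambda\wedge\alpha_\lambda=0$ reads
$$
\lambda^{-1}T+R+\lambda T^*=0,\qquad R=X_{\bar z}+(X^*)_z+[X,X^*]+[Y,Y^*].
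$$
It holds at $\lambda=1$, because $\alpha_1=F^{-1}dF$. The terms $T,R,T^*$ lie in the eigenspaces of $\sigma^j$ for $\epsilon^{-j},1,\epsilon^{j}$. Hence $R=0$ and $T+T^*=0$, so the equation holds for all $\lambda$ exactly when $T=0$. For $j=1,2$ the three eigenvalues are distinct, which forces $T=0$. ∎

### Part (2)

Conjugation by $D$ fixes the diagonal of (3.1). It multiplies the entries $ia,ib,c$ by $\epsilon^{-2}$ and the entry $h$ by $\epsilon^2$. So a $\sigma^2$-splitting exists exactly when $h=0$. Lemmas 1(i) and 2 now give (2).

### Part (1)

The involution $\sigma^3$ always has a splitting. With $m=(a+b)/2$ and $\delta=(a-b)/2$, it is
$$
X=\begin{pmatrix}u&0&i\delta\\0&-u&0\\0&-i\delta&0\end{pmatrix},\qquad
Y=\begin{pmatrix}-r&h&im\\c&-r&0\\0&im&2r\end{pmatrix}. \tag{3.3}
$$
If $f$ is minimal Lagrangian, then $r=h=\delta=0$. Thus $\sigma^2X=X$ and $\sigma^2Y=\epsilon^{-2}Y$. Since $\sigma=\sigma^3\sigma^{-2}$, (3.3) is then also a $\sigma$-splitting. By Lemma 2, $T=0$, so $F$ is primitive harmonic relative to both $\sigma$ and $\sigma^3$.

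Conversely, $\sigma$ changes the sign of the $(3,3)$ entry of every matrix. That entry therefore vanishes on the eigenspaces for $1$ and $\epsilon^{-1}$. So a $\sigma$-splitting forces $r\equiv0$, and $f$ is minimal Lagrangian by Lemma 1.

### Part (3), "only if"

From (3.3) we read off three entries of $T$:
$$
T_{23}=-3ir\delta,\qquad T_{33}=2(r_{\bar z}-m\delta),\qquad T_{12}=h_{\bar z}-2\bar uh .
$$
Suppose that $T=0$ and that $f$ is not minimal Lagrangian. By Lemma 1, the open set $\{r\neq0\}$ is nonempty. Let $\Omega$ be one of its components.

On $\Omega$, the equation $T_{23}=0$ gives $\delta=0$. Then $T_{33}=0$ says that $r\,dz$ is holomorphic. Take its local primitives as coordinates on $\Omega$. They differ by translations, and in them
$$
r=1 .
$$
Lemma 1(iii) gives $h=3$, and then $T_{12}=0$ gives $u=0$. Thus $X=0$, and the equations $T=0$ and $R=0$ become
$$
U_{\bar z}=0,\qquad [U,U^*]=0,\qquad\text{where}\quad
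U=\begin{pmatrix}-1&3&ia\\c&-1&0\\0&ia&2\end{pmatrix}.
$$
The function $a$ is real and holomorphic, hence constant. The $(1,1)$ entry of $[U,U^*]=0$ is $|c|^2=9+a^2$, so the holomorphic function $c$ is constant too. Hence $U$ is a constant normal matrix.

The function $|r|/a$ is independent of the coordinate and continuous on $M$. It is a positive constant on $\Omega$, so $r\neq0$ on the closure of $\Omega$. Thus $\Omega$ is closed as well as open, and $\Omega=M$.

The normal matrix $N=FUF^{-1}$ is independent of the cube root of unity, so it is defined on $M$. It is constant, because $U$ is constant and commutes with $F^{-1}dF=U\,dz-U^*d\bar z$. Moreover,
$$
ds=(N\,dz-N^*d\bar z)\,s .
$$
In a unitary eigenbasis of $N$, the form in parentheses is diagonal and purely imaginary. So each coordinate of $s$ has constant modulus $t_k$. No $t_k$ is zero, since $f$ is an immersion.

Thus $f$ is a local diffeomorphism into the torus (1.1). This torus is an orbit of a maximal torus of $SU_3$, which acts on it by isometric translations. Hence $f$ is flat homogeneous.

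### Part (3), "if"

Minimal Lagrangian surfaces were treated in the proof of (1). Let $f$ be flat homogeneous, and use coordinates in which the metric is $|dz|^2$. The local symmetries $\varphi$ then have the form $z\mapsto e^{i\theta}z+z_0$.

The functions $a$, $b$, $|r|$ and $r_{\bar z}$ are unchanged by such changes of coordinate and by the action of $SU_3$ on $f$. By homogeneity they are constant. In particular $r_{z\bar z}=0$, and so
$$
0=(|r|^2)_{z\bar z}=|r_z|^2+|r_{\bar z}|^2 .
$$
Thus $r$ is constant. By Lemma 1(ii) and (iii), $a=b$, $u=0$ and $h$ is constant.

Hence $X=0$, and the only entry of $T=U_{\bar z}$ that can be nonzero is the off-diagonal entry $c_{\bar z}$. Since $T^*=-T$, it vanishes too. So $T=0$, and $F$ is primitive harmonic relative to $\sigma^3$ by Lemma 2. ∎
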